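\documentclass[a4paper,10pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm0}{Theorem}
\newtheorem{cor0}{Corollary}
\newtheorem{prop0}{Proposition}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\WL}{W_n\Lambda}
\newcommand{\WT}{W_n\widetilde\Lambda}
\newcommand{\WO}{W_n\Omega}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[Residues, weights and duality with torsion coefficients]{On residues,
weight filtrations and Poincar\'e duality with torsion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

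\begin{abstract}
This paper concerns the weight filtration on the cohomology of a proper simple
normal crossing log variety in characteristic $p$, for instance the special
fibre of a strictly semistable family. With rational coefficients this
filtration is known to be compatible with Poincar\'e duality. Nakkajima
conjectured the same for log crystalline cohomology over the truncated Witt
vectors and for log \'etale cohomology with finite coefficients.

We prove both conjectures, together with the analogue for Hodge-Witt
cohomology. The $p$-adic statements come from an explicit pairing on the
Steenbrink complex itself, given by products of multiple residues. It shows that
every page of the $p$-adic weight spectral sequence is self-dual.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent {\bf 0.1.} Steenbrink \cite{St} constructed the weight filtration on
the limit cohomology of a semistable degeneration of complex projective
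manifolds by means of a double complex of logarithmic forms. Residues identify
the graded pieces of this complex with de Rham complexes of the strata of the
special fibre. The complex has no evident product, however, so its relation with
the cup product is indirect. M.~Saito \cite{MS} and Guill\'en and Navarro Aznar
\cite{GN} polarized the $E_1$-term of the weight spectral sequence, using
duality on the strata. Fujisawa \cite{Fu} compared this pairing with the cup
product for log deformations, through a second, multiplicative, complex.

\bigskip
\noindent {\bf 0.2.} Let now $\kappa$ be a perfect field of characteristic
$p>0$, let $W_n:=W_n(\kappa)$, and let $\ell\neq p$ be a prime. Let $X$ be a
proper simple normal crossing log (SNCL) variety of pure dimension $d$ over the
log point of $\kappa$; see 1.1. We write
$$
H^h(X/W_n)\qquad\text{and}\qquad H^h(\overline X,\bZ/\ell^n)
$$
for its log crystalline cohomology and for the log \'etale cohomology of its log
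geometric fibre. Tate twists are omitted throughout.

Both groups carry a weight filtration $P$. The $p$-adic one is due to Mokrane
\cite{Mo}, with corrections and complements by Nakkajima \cite{N1}. The
$\ell$-adic one is due to Rapoport and Zink \cite{RZ} and to Nakayama
\cite{Na3}. In both theories the cup product and a trace map on $H^{2d}$ define
a perfect pairing between $H^h$ and $H^{2d-h}$, by Hyodo \cite{Hy} and Tsuji
\cite{Ts}, resp.\ Nakayama \cite{Na1}. Denote by $\perp$ the annihilator for
this pairing. In Section 5 of \cite{N2} Nakkajima formulated the following, for
all integers $h,w$ and all $n\geq 1$.

\medskip
{\bf Conjecture 1.} {\it One has
$\big(P_wH^h(X/W_n)\big)^\perp=P_{2d-w-1}H^{2d-h}(X/W_n)$.}

\medskip
{\bf Conjecture 2.} {\it One has
$\big(P_wH^h(\overline X,\bZ/\ell^n)\big)^\perp
=P_{2d-w-1}H^{2d-h}(\overline X,\bZ/\ell^n)$.}

\bigskip
\noindent {\bf 0.3.} Over the fraction field of $W(\kappa)$ the statement of
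Conjecture 1 is proved in \cite{N2}. In that case $P$ is governed by Frobenius
weights and the weight spectral sequence degenerates at $E_2$, so the duality of
the $E_2$-terms \cite{Mo} suffices. Multiplicative filtered complexes for log
crystalline cohomology were constructed by Kim and Hain \cite{KH} and by
Nakkajima \cite{N3}.

With torsion coefficients Frobenius no longer separates the weights. Moreover
higher differentials do occur, as we show in 3.4. So the conjectures cannot be
read off from the first two pages of the spectral sequence.

\bigskip
\noindent {\bf 0.4.} We denote by $\WL^\bullet$ the log de Rham-Witt complex of
$X$. The groups $H^q(X,\WL^i)$ also have a weight filtration, recalled in 1.3.
Our main result is the following.

\begin{thm0}\label{main}
Let $X$ be a proper SNCL variety of pure dimension $d$ over the log point of
$\kappa$, and let $n\geq 1$.
\begin{enumerate}
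\item Conjecture 1 holds for $X$.
\item The pairing $H^q(X,\WL^i)\times H^{d-q}(X,\WL^{d-i})\to W_n$, given by
product and trace, is perfect, and
$$\big(P_wH^q(X,\WL^i)\big)^\perp=P_{2d-w-1}H^{d-q}(X,\WL^{d-i}).$$
\item Conjecture 2 holds for $X$.
\end{enumerate}
In each case the induced pairing between $\Gr^P_w$ and $\Gr^P_{2d-w}$ is
perfect.
\end{thm0}

\noindent We do not assume that $X$ is projective or smoothable, and there is no
restriction on $p$.

\bigskip
\noindent {\bf 0.5.} Parts (1) and (2) rest on one formula. To forms $\omega$
and $\eta$ in the columns $j$ and $j'$ of the Steenbrink complex we associate
the forms
$$\pm\Res_S\omega\wedge\Res_S\eta$$
on the intersections $X_S$ of $j+j'+1$ components. We show in Theorem
\ref{pairing} that this is a pairing of complexes with values in a logarithmic
Gersten complex. It extends the exterior product, and it vanishes identically on
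$P_k\times P_{-k-1}$. On graded pieces it has the shape of the pairing of
\cite{MS} and \cite{GN}, and there it is perfect by a theorem of Ekedahl
(Proposition \ref{ekedahl}). In Corollary \ref{pages} we deduce the duality of
all pages of the weight spectral sequence.

Part (3) is more formal. It combines Gabber's duality theorem for nearby cycles
\cite{Il} with the description of the Rapoport-Zink filtration as a monodromy
filtration of perverse sheaves, as in T.~Saito \cite{TS}.

\section{Preliminaries}

\noindent {\bf 1.1. Log varieties.} An {\it SNCL variety} is a fine log scheme
$X$ over the log point whose irreducible components $X_s$, $s\in J$, are smooth,
and which is \'etale locally strict \'etale over some
$$\operatorname{Spec}\kappa[x_0,\dots,x_d]/(x_0\cdots x_r).$$
Here the log structure is generated by $x_0,\dots,x_r$, and the generator $t$ of
the log structure of the point is sent to their product. For
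$\emptyset\neq S\subset J$ we set
$$X_S:=\bigcap_{s\in S}X_s,\qquad D_S:=\bigcup_{u\notin S}X_{S\cup\{u\}}.$$
Then $X_S$ is empty or smooth of dimension $d+1-|S|$, and $D_S$ is a simple
normal crossing divisor on it. A {\it stratum} is a connected component of some
$X_S$.

The $p$-adic objects below commute with the faithfully flat extension
$W_n(\kappa)\to W_n(\bar\kappa)$, and everything decomposes over the connected
components of $X$. So from now on {\it $\kappa$ is algebraically closed and $X$
is proper and connected}. The trace maps of 0.2 are then isomorphisms
$$\Tr:H^{2d}(X/W_n)\to W_n,\qquad
\Tr:H^{2d}(\overline X,\bZ/\ell^n)\to\bZ/\ell^n .$$
This is the only property of them that we use.

\bigskip
\noindent {\bf 1.2. De Rham-Witt complexes and residues.} We follow \cite{Hy},
\cite{HK}, \cite{Mo} and \cite{N1}. Locally on $X$ choose a lifting which is
\'etale over the standard model above, taken over $W_{2n}$. Let $\cX$ be its
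reduction modulo $p^n$, with strata $(\cX_S,\cD_S)$. Let $\tO^\bullet$ be the de
Rham complex of the log scheme $\cX$ over $W_n$, where $W_n$ has the {\it
trivial} log structure. Then $\tO^1$ is free on $dx_{r+1},\dots,dx_d$ and on the
forms $e_s:=d\log x_s$, one for each local component. Put
$\theta:=d\log t=\sum_se_s$. One has
$$
\WT^i=\cH^i(\tO^\bullet),\qquad \WL^i=\WT^i/\theta\wedge\WT^{i-1},
$$
$$
\WO^i_{X_S}(\log D_S)=\cH^i\big(\Omega^\bullet_{\cX_S}(\log\cD_S)\big).
$$
The products are induced by the exterior product, and the differential $d$ is
the Bockstein map. Two liftings are locally isomorphic, and any isomorphism of
liftings induces the canonical identification of these sheaves. They are
quasi-coherent on $W_n(X)$, so their Zariski and \'etale cohomologies agree, and
$H^h(X/W_n)=H^h(X,\WL^\bullet)$.

Let $P_j\tO^\bullet$ be spanned by the forms involving at most $j$ of the $e_s$,
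and let $P_j\WT^i$ be the image of $\cH^i(P_j\tO^\bullet)$. The filtration $P$ on
$\WO^\bullet_{X_S}(\log D_S)$ is defined likewise.

The restriction of $\tO^\bullet$ to $\cX_S$ is the tensor product of
$\Omega^\bullet_{\cX_S}(\log \cD_S)$ with the exterior algebra on the closed
forms $e_s$, $s\in S$. Let $e_S$ be the product of these forms in some order.
The {\it multiple residue}
$\Res_S\omega\in\Omega^\bullet_{\cX_S}(\log\cD_S)$ is defined by
$$
\omega|_{\cX_S}=\Res_S\omega\wedge e_S+(\text{terms missing some } e_s,\ s\in S).
$$
Up to sign, $\Res_S$ is the composite of the contractions with the linear forms
$d\log m\mapsto\operatorname{ord}_{s}(m)$, $s\in S$. Hence it does not depend on
the coordinates and is compatible with isomorphisms of liftings. It commutes
with the de Rham differential, also over $W_{2n}$. It therefore defines a global
map
$$\Res_S:\WT^i\to\WO^{i-|S|}_{X_S}(\log D_S)$$
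which commutes with $d$ and sends $P_j$ to $P_{j-|S|}$. In particular it kills
$P_j$ for $j<|S|$. Replacing $e_S$ by $-e_S$ only changes its sign.

In the same way, for $u\notin S$, extracting $e_u$ from the {\it left} and
restricting to $\cX_u$ gives a map
$$\iota_u:\WO^i_{X_S}(\log D_S)\to
\WO^{i-1}_{X_{S\cup\{u\}}}(\log D_{S\cup\{u\}}).$$
The $\iota_u$ anticommute with $d$ and with each other.

\begin{prop0}\label{mokrane} \cite{Mo}, \cite{N1}
\begin{enumerate}
\item For $j\geq1$ the residues induce an isomorphism
$$\Gr^P_j\WT^i\cong\bigoplus_{|S|=j}\WO^{i-j}_{X_S}.$$
\item Let $D$ be a simple normal crossing divisor on a smooth variety $Z$. For
$j\geq0$ the residues identify $\Gr^P_j\WO^i_Z(\log D)$ with the sum of the
sheaves $\WO^{i-j}$ of the intersections of $j$ components of $D$.
\item Multiplication by $\theta$ gives an exact sequence
$$0\to\WL^i\to\WT^{i+1}/P_0\to\WT^{i+2}/P_1\to\WT^{i+3}/P_2\to\cdots.$$
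\end{enumerate}
\end{prop0}

\medskip
\noindent {\bf 1.3. The Steenbrink complex.} For $i,j\geq0$ put
$$A^{ij}:=\WT^{i+j+1}/P_j,\qquad P_kA^{ij}:=(P_{2j+k+1}+P_j)/P_j .$$
Let $A$ be the complex with $A^{ij}$ in degree $i+j$ and with differential
$\omega\mapsto d\omega+\theta\wedge\omega$. Here $d\omega\in A^{i+1,j}$ and
$\theta\wedge\omega\in A^{i,j+1}$. (Other sign conventions in the literature
give isomorphic filtered complexes.) By Proposition \ref{mokrane}(3) the map
$\alpha\mapsto\alpha\wedge\theta$ gives quasi-isomorphisms
$\WL^\bullet\to A$ and $\WL^i\to A^{i\bullet}$. The {\it weight filtrations} are
\begin{align*}
P_{h+k}H^h(X/W_n)&:=\operatorname{Image}\big(H^h(X,P_kA)\to H^h(X,A)\big),\\
P_{i+q+k}H^q(X,\WL^i)&:=
\operatorname{Image}\big(H^q(X,P_kA^{i\bullet})\to H^q(X,A^{i\bullet})\big).
\end{align*}
Multiplication by $\theta$ is zero on $\Gr^P_kA$. We have $\Gr^P_kA^{ij}=0$ for
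$j+k<0$, and otherwise Proposition \ref{mokrane}(1) gives
$$
\Gr^P_kA^{ij}\cong\bigoplus_{|S|=2j+k+1}\WO^{i-j-k}_{X_S}.\leqno(*)
$$

On the strata we will use the duality theorem of Ekedahl.

\begin{prop0}\label{ekedahl} \cite{Ek}
Let $Z$ be smooth, proper and connected of dimension $e$. Then
$H^e(Z,\WO^e_Z)\cong W_n$, and the product
$$H^q(Z,\WO^i_Z)\times H^{e-q}(Z,\WO^{e-i}_Z)\to H^e(Z,\WO^e_Z)$$
is a perfect pairing of $W_n$-modules of finite length.
\end{prop0}

Since also $H^{2e}(Z/W_n)\cong W_n$, the natural surjection from
$H^e(Z,\WO_Z^e)$ to $H^{2e}(Z/W_n)$ is bijective. Equivalently, $d$ vanishes on
$H^e(Z,\WO^{e-1}_Z)$.

\section{A residue pairing on the Steenbrink complex}

\noindent {\bf 2.1.} The pairing takes its values in the following logarithmic
version of the Gersten complex. For $i,m\geq0$ put
$$T^{im}:=\bigoplus_{|S|=m+1}\WO^{i-m}_{X_S}(\log D_S);$$
this is zero for $i>d$. Define $\partial:T^{im}\to T^{i,m+1}$ by
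$(\partial\gamma)_U:=\sum_{u\in U}\iota_u\gamma_{U\setminus\{u\}}$. Let $T$ be
the complex with $T^{im}$ in degree $i+m$ and with differential $d+\partial$. We
also put
$$\rho:\WL^i\to T^{i0},\qquad
\rho(\alpha):=\big(\Res_{\{s\}}(\alpha\wedge\theta)\big)_{s\in J}.$$

Let $\omega\in A^{ij}$ and $\eta\in A^{i'j'}$. Write $m:=j+j'$, and let
$b:=i'+j'+1$ be the degree of $\eta$ as a form. We define
$$
\langle\omega,\eta\rangle:=\varepsilon(b,j,j')\,
\big(\Res_S\omega\wedge\Res_S\eta\big)_{|S|=m+1}\ \in\ T^{i+i',m},
$$
where
$$\varepsilon(b,j,j'):=(-1)^{mb+j'+m(m-1)/2}.$$
This makes sense because $\Res_S$ kills $P_j$ and $P_{j'}$ when $|S|=m+1$. It
does not depend on the sign of $e_S$, since $\Res_S$ occurs twice.

\begin{thm0}\label{pairing}
The $W_n$-bilinear map $\langle\ ,\ \rangle$ has the following properties.
\begin{enumerate}
\item It is a morphism of complexes $A\otimes_{W_n}A\to T$.
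\item For $\alpha,\beta\in\WL^\bullet$ one has
$\langle\alpha\wedge\theta,\beta\wedge\theta\rangle=\rho(\alpha\wedge\beta)$.
\item It vanishes on $P_kA\times P_lA$ if $k+l<0$.
\item The induced pairing on $\Gr^P_kA^{ij}\times\Gr^P_{-k}A^{i'j'}$ is zero
unless $j'=j+k$. In that case it is, under $(*)$ and up to sign, the orthogonal
sum of the exterior products on the $X_S$ with $|S|=2j+k+1$.
\end{enumerate}
\end{thm0}

\begin{proof}
Let $\omega$ and $\eta$ be as above. Write $a:=i+j+1$ and
$\varepsilon:=\varepsilon(b,j,j')$; thus $\omega$ has degree $a-1$ in $A$. The
definition of the sign gives
\begin{gather*}
\varepsilon(b+1,j,j')=(-1)^m\varepsilon,\qquad
\varepsilon(b,j+1,j')=(-1)^{b+m}\varepsilon,\\
\varepsilon(b+1,j,j'+1)=(-1)^b\varepsilon .
\end{gather*}
Assertion (1) consists of the two identities
\begin{align}
d\langle\omega,\eta\rangle&=\langle d\omega,\eta\rangle
+(-1)^{a-1}\langle\omega,d\eta\rangle,\tag{i}\\
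\partial\langle\omega,\eta\rangle&=\langle\theta\wedge\omega,\eta\rangle
+(-1)^{a-1}\langle\omega,\theta\wedge\eta\rangle.\tag{ii}
\end{align}
Identity (i) is the Leibniz rule, since $\Res_S$ commutes with $d$ and
$\Res_S\omega$ has degree $a-m-1$.

\medskip
All operations in (ii) are induced by operations on the de Rham complexes of a
local lifting. So it is enough to check (ii) for forms
$\omega\in\tO^a$ and $\eta\in\tO^b$. Fix $U\subset J$ with $|U|=m+2$; we compare
the components along $\cX_U$. We drop the symbol $\wedge$ in this computation.

For $u\in U$ let $e^u=\pm e_{U\setminus\{u\}}$ be determined by $e_ue^u=e_U$. On
$\cX_U$ we write
$$
\theta=\theta'+\sum_{u\in U}e_u,\qquad
\omega=\varphi\,e_U+\sum_{u\in U}\varphi_u e^u+\cdots,\qquad
\eta=\psi\,e_U+\sum_{u\in U}\psi_u e^u+\cdots.
$$
Here $\theta',\varphi,\varphi_u,\psi,\psi_u$ belong to
$\Omega^\bullet_{\cX_U}(\log\cD_U)$, and the dots stand for terms missing at
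least two of the $e_u$. The degrees of $\varphi,\varphi_u,\psi,\psi_u$ are
$a-m-2$, $a-m-1$, $b-m-2$ and $b-m-1$.

Take $S=U\setminus\{u\}$ and compute $\Res_S$ with respect to $e^u$. Along
$\cX_U$ the forms $\Res_S\omega$ and $\Res_S\eta$ become
$\varphi e_u+\varphi_u$ and $\psi e_u+\psi_u$. Therefore
$$
\iota_u(\Res_S\omega\,\Res_S\eta)
=\iota_u(\varphi\,e_u\psi_u+\varphi_u\psi\,e_u)
=(-1)^{a+m}\varphi\,\psi_u+(-1)^{a+b-1}\varphi_u\psi .
$$
The $U$-component of the left hand side of (ii) is thus
$$
\varepsilon\Big((-1)^{a+m}\sum_u\varphi\,\psi_u
+(-1)^{a+b-1}\sum_u\varphi_u\psi\Big).\leqno(**)
$$
On the other hand $\Res_U\omega=\varphi$, $\Res_U\eta=\psi$, and
$$
\Res_U(\theta\omega)=\theta'\varphi+(-1)^{a-m-1}\sum_u\varphi_u,\qquad
\Res_U(\theta\eta)=\theta'\psi+(-1)^{b-m-1}\sum_u\psi_u .
$$
Inserting the signs listed above we find
\begin{align*}
\langle\theta\omega,\eta\rangle_U
&=\varepsilon\Big((-1)^{b+m}\theta'\varphi\,\psi
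+(-1)^{a+b-1}\sum_u\varphi_u\psi\Big),\\
(-1)^{a-1}\langle\omega,\theta\eta\rangle_U
&=\varepsilon\Big((-1)^{b+m-1}\theta'\varphi\,\psi
+(-1)^{a+m}\sum_u\varphi\,\psi_u\Big).
\end{align*}
The terms with $\theta'$ cancel and the sum is $(**)$. This proves (1).

\medskip
On $\cX_s$ every form can be written uniquely as
$\alpha=\alpha_0+\alpha_1\wedge\theta$ with
$\alpha_0,\alpha_1\in\Omega^\bullet_{\cX_s}(\log\cD_{\{s\}})$. Then
$\Res_{\{s\}}(\alpha\wedge\theta)=\alpha_0$. The map $\alpha\mapsto\alpha_0$ is
multiplicative and $\varepsilon(b,0,0)=1$, which gives (2).

\medskip
Finally let $\omega\in P_kA^{ij}$ and $\eta\in P_lA^{i'j'}$. For $|S|=j+j'+1$
the residues $\Res_S\omega$ and $\Res_S\eta$ can both be non-zero only if
$$2j+k+1\geq j+j'+1\qquad\text{and}\qquad 2j'+l+1\geq j+j'+1,$$
that is, if $k\geq j'-j\geq-l$. This gives (3). If $l=-k$ it forces $j'=j+k$.
Then $|S|=2j+k+1=2j'-k+1$, so the two residues are exactly those which define
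$(*)$. This gives (4).
\end{proof}

Taking $\beta=1$ in (2), we see that $\rho:\WL^\bullet\to T$ is a morphism of
complexes.

\bigskip
\noindent {\bf 2.2.} Next we extend the trace map to $T$. A form without poles
is killed by $\partial$. So for a stratum $Z$ of codimension $m$ in $X$ we have a
morphism of complexes $\WO^\bullet_Z[-2m]\to T$, and hence a map
$$\gamma_Z:H^{2d-2m}(Z/W_n)\to H^{2d}(X,T).$$

\begin{prop0}\label{trace}
\begin{enumerate}
\item The natural maps
$$H^d(X,\WL^d)\to H^{2d}(X/W_n)\xrightarrow{\ \rho\ }H^{2d}(X,T)
\leftarrow H^d(X,T^{d\bullet})$$
are bijective.
\item For every stratum $Z$ the map $\gamma_Z$ is bijective.
\end{enumerate}
\end{prop0}

\begin{proof}
We first show that, for each $i$, the maps $\Res_{\{s\}}$ give an exact sequence
$$0\to A^{i0}\to T^{i0}\xrightarrow{\partial}T^{i1}\xrightarrow{\partial}\cdots.$$
It is a complex, because on $A^{i0}$ the map $\Res_{\{s\}}$ is $(-1)^i$ times the
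left contraction, and contractions anticommute. Filter it by taking $P_l$ on
$A^{i0}=\WT^{i+1}/P_0$ and $P_{l-|S|}$ on the summand of $T$ indexed by $S$. The
filtration is finite and its step $l=0$ is zero. By Proposition \ref{mokrane},
the graded piece of index $l\geq1$ is
$$
\bigoplus_{|U|=l}\WO^{i+1-l}_{X_U}\otimes
\Big(\textstyle\bigwedge^l\bZ^U\to\bigwedge^{l-1}\bZ^U\to\dots
\to\bigwedge^0\bZ^U\Big),
$$
where $e_{U\setminus S}$ corresponds to the summand $S$ and $e_U$ to $A^{i0}$.
Up to sign each arrow is the contraction with $(1,\dots,1)$. This Koszul complex
is split exact over $\bZ$, which proves the claim.

\medskip
Consequently $H^q(X,T^{i\bullet})=H^q(X,A^{i0})$, compatibly with $d$. These
groups vanish for $q>d$ and for $i>d$. So $H^{2d}(X,T)$ is the cokernel of
$$d:H^d(X,A^{d-1,0})\to H^d(X,A^{d0}).$$
The quotient of $A^{i0}$ by its subsheaf $P_1/P_0=\bigoplus_s\WO^i_{X_s}$ has
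support of dimension less than $d$. Hence $H^d(X,A^{i0})$ is generated by the
groups $H^d(X_s,\WO^i_{X_s})$. By the remark after Proposition \ref{ekedahl} the
displayed map is zero, and therefore
$$H^d(X,A^{d0})=H^d(X,T^{d\bullet})=H^{2d}(X,T).$$
Since $\WT^{d+2}=0$, Proposition \ref{mokrane}(3) gives $\WL^d\cong A^{d0}$.
Thus the composite of the first two maps in (1) is bijective. The first one is
surjective for reasons of dimension, so both are bijective. This proves (1). We
have also shown that the images of the $\gamma_{X_s}$ generate $H^{2d}(X,T)$.

\medskip
Let now $Z'\subset Z$ be strata of dimensions $e-1$ and $e=d-m$. We claim that
$\gamma_Z$ and $\gamma_{Z'}$ have the same image. Let $C$ be the total complex of
the residue map
$$\WO^\bullet_Z(\log Z')\to\WO^{\bullet-1}_{Z'},$$
with degrees and differential as in $T$. There is a morphism $C\to T$ through
which $\gamma_Z$ and $\gamma_{Z'}$ both factor. By Proposition \ref{mokrane}(2)
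the map $\WO^\bullet_Z[-2m]\to C$ is a quasi-isomorphism. The quotient of $C$ by
$\WO^\bullet_{Z'}[-2m-2]$ is $\WO^\bullet_Z(\log Z')[-2m]$. So it suffices to see
that
$$H^{2e}\big(Z,\WO^\bullet_Z(\log Z')\big)=0.$$
This is the top log crystalline cohomology group of $(Z,Z')$ over $W_n$. Its
reduction modulo $p$ is the top log de Rham cohomology group, a quotient of
$H^e(Z,\Omega^e_Z(Z'))$. The latter is dual to $H^0(Z,\cO_Z(-Z'))=0$, and the
claim follows.

As $X$ is connected, all the $\gamma_Z$ have the same image, so they are all
surjective. Their source and target are free $W_n$-modules of rank one. This
proves (2).
\end{proof}

\medskip
\noindent {\bf 2.3.} By Proposition \ref{trace}(1) we can view $\Tr$ as an
isomorphism from $H^{2d}(X,T)=H^d(X,T^{d\bullet})$ to $W_n$. For
$-\infty\leq k<l\leq\infty$ write $A(k,l]:=P_lA/P_kA$, and similarly for the
rows $A^{i\bullet}$. By Theorem \ref{pairing}(3) we get pairings
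$A(k,l]\otimes A(-l-1,-k-1]\to T$.

\begin{thm0}\label{perfect}
For all $k<l$ and all $h,i,q$ the induced pairings
\begin{align*}
H^q\big(X,A^{i\bullet}(k,l]\big)\times
H^{d-q}\big(X,A^{d-i,\bullet}(-l-1,-k-1]\big)&\to W_n,\\
H^h\big(X,A(k,l]\big)\times H^{2d-h}\big(X,A(-l-1,-k-1]\big)&\to W_n
\end{align*}
are perfect pairings of $W_n$-modules of finite length.
\end{thm0}

\begin{proof}
We use the following remark twice. Let $K\otimes L\to T$ be a pairing of
complexes which vanishes on $K'\otimes L'$, for subcomplexes $K'$ and $L'$.
Suppose that the induced pairings of $K'$ with $L/L'$ and of $K/K'$ with $L'$
are perfect on cohomology in complementary degrees. Then so is the pairing of
$K$ with $L$. Indeed, $\Hom(-,W_n)$ is exact since $W_n$ is self-injective. The
long exact sequence of $(K,K')$ maps to the dual of that of $(L,L')$, compatibly
up to sign, and the five lemma applies.

Consider the first pairing for $l=k+1$. By $(*)$ and Theorem \ref{pairing}(4) it
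is an orthogonal sum of pairings indexed by strata $Z$. Up to sign, each of them
is the pairing of Proposition \ref{ekedahl} on $Z$, followed by
$\Tr\circ\gamma_Z$. This last map is bijective by Proposition \ref{trace}(2), so
the pairing is perfect. Since $P$ is finite, the remark gives the first
assertion for all $k<l$.

For the second one, filter both complexes by the subcomplexes $F^i$ formed by
the rows of index at least $i$. The pairing vanishes on $F^i\times F^{d-i+1}$,
because $T^{i'\bullet}=0$ for $i'>d$. On $\Gr_F^i\times\Gr_F^{d-i}$ it is the
first pairing, up to shift and sign. We conclude by the remark again.
\end{proof}

\section{Applications to the weight filtration}

\noindent {\bf 3.1.} The $p$-adic part of the main result is now immediate.

\begin{proof}[\textbf{Proof of Theorem \ref{main}(1) and (2).}]
By Theorem \ref{pairing}(2), the pairing of Theorem \ref{perfect} on
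$H^h(X,A)=H^h(X/W_n)$ is the cup product followed by the trace. By Theorem
\ref{perfect}, the transpose of the map $H^h(X,P_kA)\to H^h(X,A)$ is
$$H^{2d-h}(X,A)\to H^{2d-h}(X,A/P_{-k-1}A).$$
So the annihilator of $P_{h+k}H^h$ is the kernel of this map. That kernel is the
image of $H^{2d-h}(X,P_{-k-1}A)$, which is $P_{2d-h-k-1}H^{2d-h}$. This is (1),
with $w=h+k$. The same argument for the rows $A^{i\bullet}$ and
$A^{d-i,\bullet}$ gives (2). The statement on graded pieces follows, since the
dual of $P_w/P_{w-1}$ is $P_{w-1}^\perp/P_w^\perp$.
\end{proof}

\medskip
\noindent {\bf 3.2. The weight spectral sequence and monodromy.} Consider the
spectral sequence
$$E_1^{-k,h+k}=H^h(X,\Gr^P_kA)\ \Longrightarrow\ H^h(X/W_n).$$

\begin{cor0}\label{pages}
For $1\leq r\leq\infty$ the residue pairing induces a perfect pairing
$$E_r^{-k,w}\times E_r^{k,2d-w}\to W_n .$$
The same holds for the spectral sequences of the rows $A^{i\bullet}[-i]$ and
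$A^{d-i,\bullet}[i-d]$.
\end{cor0}

\begin{proof}
The term $E_r^{-k,h+k}$ is the image of
$$H^h\big(X,A(k-r,k]\big)\to H^h\big(X,A(k-1,k+r-1]\big).$$
By Theorem \ref{perfect} the transpose of this map is
$$H^{2d-h}\big(X,A(-k-r,-k]\big)\to H^{2d-h}\big(X,A(-k-1,-k+r-1]\big),$$
whose image is $E_r^{k,2d-h-k}$. The images of a map and of its transpose are
dual to each other. The argument for the rows is identical.
\end{proof}

The monodromy operator $N$ on $H^h(X/W_n)$ is induced, up to sign, by the
projections $\nu:A^{ij}\to A^{i-1,j+1}$; see \cite{Mo} and \cite{N1}. With
torsion coefficients the maps
$$N^k:\Gr^P_{h+k}H^h(X/W_n)\to\Gr^P_{h-k}H^h(X/W_n)$$
need not be bijective. Their defects in complementary degrees determine each
other.

\begin{cor0}
For all $h$ and all $k\geq0$, the kernel of $N^k$ in degree $h$ is dual to the
cokernel of $N^k$ in degree $2d-h$.
\end{cor0}

\begin{proof}
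Since $\varepsilon(b,j+1,j')=-\varepsilon(b,j,j'+1)$, we have
$\langle\nu\omega,\eta\rangle=-\langle\omega,\nu\eta\rangle$. By Theorem
\ref{main}(1) the two maps $N^k$ are therefore transposes of each other, up to
sign.
\end{proof}

\medskip
\noindent {\bf 3.3. Log \'etale cohomology.} Put $R:=\bZ/\ell^n$. Let
$\Psi\in D^b_c(X,R)$ be the derived direct image of the constant sheaf $R$ of the
log geometric fibre, so that $H^h(\overline X,R)=H^h(X,\Psi)$. Let $\sigma$ be a
topological generator of the log inertia group. We write $K_X$ for the dualizing
complex and $\mathbb D$ for Verdier duality. As $R$ is self-injective,
$\mathbb D$ is an exact duality on perverse sheaves \cite{BBD}. We need three
known facts.

\begin{enumerate}[(a)]
\item \'Etale locally, $\Psi$ with its product is the nearby cycle complex of the
semistable family $x_0\cdots x_r=t$; see \cite{Na2}.
\item For such a family there is a map $\tau_0:\Psi[2d]\to K_X$ whose composite
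with the product induces an isomorphism $\Psi[d]\to\mathbb D(\Psi[d])$. This is
Gabber's theorem, see Th\'eor\`eme 4.2 in \cite{Il}.
\item The Rapoport-Zink complex defines a finite filtration $M$ of the perverse
sheaf $\Psi[d]$ by perverse subsheaves, and $P_{h+k}H^h(\overline X,R)$ is the
image of $H^{h-d}(X,M_k)$. One has $(\sigma-1)M_k\subset M_{k-2}$, and
$(\sigma-1)^k:\Gr^M_k\to\Gr^M_{-k}$ is an isomorphism for $k\geq0$. See
\cite{RZ}, \cite{Na3} and Section 2 of \cite{TS}.
\end{enumerate}

\noindent By (c), $M$ is the monodromy filtration of the nilpotent endomorphism
$\sigma-1$. It is the unique filtration with these two properties, and it depends
only on the kernels and images of the powers of $\sigma-1$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}(3).}]
By (a) and (b), $\mathbb D(\Psi[2d])$ is locally isomorphic to $\Psi$. So it has
no cohomology in negative degrees, and $\cL:=\cH^0\mathbb D(\Psi[2d])$ is a local
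system of free $R$-modules of rank one, locally generated by $\tau_0$. Therefore
$$H^0(X,\cL)=\Hom(\Psi[2d],K_X)=\Hom_R\big(H^{2d}(X,\Psi),R\big).$$
Let $\tau$ be the section corresponding to $\Tr$. It is not killed by
$\ell^{n-1}$ and $X$ is connected, so $\tau$ generates every stalk of $\cL$.
Locally it is thus a unit multiple of $\tau_0$. By (b), the product and $\tau$
define an isomorphism
$$\phi:\Psi[d]\to\mathbb D(\Psi[d]),$$
which induces the pairing of 0.2 on cohomology.

The automorphism $\sigma$ respects the product. It acts trivially on $\cL$,
because it does so over the smooth locus of $X$. Hence $\phi$ carries $\sigma-1$
to
$$(\mathbb D\sigma)^{-1}-1=-(\mathbb D\sigma)^{-1}\circ\mathbb D(\sigma-1).$$
The powers of this endomorphism and of $\mathbb D(\sigma-1)$ have the same
kernels and images, so their monodromy filtrations coincide. By uniqueness, the
step of index $k$ of that filtration is $\mathbb D(\Psi[d]/M_{-k-1})$. So $\phi$
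identifies $M_k$ with $\mathbb D(\Psi[d]/M_{-k-1})$.

It follows that the transpose of $H^{h-d}(X,M_k)\to H^h(X,\Psi)$ is the map from
$H^{2d-h}(X,\Psi)$ to $H^{d-h}(X,\Psi[d]/M_{-k-1})$. We conclude as in 3.1.
\end{proof}

\medskip
\noindent {\bf 3.4. An example.} We end with a threefold for which the spectral
sequence of 3.2 has $E_2\neq E_\infty$. Take $p=2$ and $n=1$.

Triangulate $\bR^2$ by the lines on which $x$, $y$ or $x+y$ is an integer. Let $Y$
be the special fibre of Mumford's degeneration of abelian surfaces \cite{Mu} for
this triangulation and the period lattice $4\bZ^2$. It is a projective SNCL
surface with dual complex $\bR^2/4\bZ^2$, and it has an involution induced by
$-1$. Let $E$ be an ordinary elliptic curve. Let $\bZ/2$ act on $Y\times E$ by
this involution and by translation by the point of order $2$. The action is free;
let $\pi:Y\times E\to X$ be the quotient.

No edge of $\bR^2/4\bZ^2$ joins a vertex $v$ to $-v$. So $X$ is an SNCL variety,
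and its dual complex $\Delta$ is the sphere $(\bR^2/4\bZ^2)/\pm1$. The row
$E_1^{\bullet,0}$ is the cochain complex of $\Delta$. Hence
$E_2^{2,0}=H^2(\Delta,\kappa)=\kappa$, generated by the characteristic function of
any one triangle.

The locally constant $\bF_2$-valued functions in the sheaves
$A^{0j}=\bigoplus_{|S|=j+1}\cO_{X_S}$ form a subcomplex of $A$, namely the
Mayer-Vietoris resolution of the constant sheaf $\bF_2$. So the image of our
generator in $H^2(X/W_1)$ comes from the class
$z\in H^2_{\text{\'et}}(X,\bF_2)$ of that triangle. We have $z=\pi_*y$, where $y$
is the class of one of the two triangles above it.

Now $y=y_1\cup y_2$, where $y_1$ and $y_2$ are the classes of the double covers of
$Y\times E$ given by two different sublattices of index $2$ in $4\bZ^2$. The
involution lifts to an involution of these covers, so $y_1$ and $y_2$ descend to
$X$. Since $\pi_*\pi^*=2$, we get $z=0$. Thus $E_\infty^{2,0}=0$, and
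$d_2:E_2^{0,1}\to E_2^{2,0}$ is not zero.

\end{document}
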